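\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Gr}{\mathrm{Greedy}}
\renewcommand{\subset}{\subseteq}

\title{Two Choices Give Linear Hashing a Square Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Offering each of $n$ balls two random bins instead of one reduces the maximum load from about $\log n/\log\log n$ to $O(\log\log n)$ under greedy placement, and to $O(1)$ under optimal placement. We determine how much of this gain survives when the choices come from $d$ independent random $\F_2$-linear maps, each addressing its own table of $n$ bins. With one choice, linear maps are known to do as well as fully random ones. With $d$ choices, we show that they gain exactly a $d$th root on the worst set of balls.
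\begin{itemize}
\item \textbf{Greedy placement.} For fixed $d$, the expected maximum load is $\Theta((\log n/\log\log n)^{1/d})$. The upper bound holds even if the insertion order is chosen after seeing the maps.
\item \textbf{Optimal placement.} For fixed $d$, the best placement has expected maximum load
\[
\frac{1+o(1)}{d}\left(\frac{d\log n}{\log\log n}\right)^{1/d}.
\]
Our bounds are uniform in $d$, and show that the number of choices needed for bounded load is $(1+o(1))\log\log n/\log\log\log n$.
\item \textbf{Heavy loads.} With two choices and $\mu n$ balls, where $\log^2n\ll\mu\le n^{1/4}$, the best placement exceeds the average load by $\Theta(\sqrt{\log n})$ with probability $0.99$, whatever the value of $\mu$.
\end{itemize}
For the upper bounds, we extend Kumar's logarithmic potential inequality to weighted balls and apply it once per table, with each table determining the weights for the next. The matching lower bounds come from grids spanned by the kernels of the maps.
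\end{abstract}

\section{Introduction}

What is a second choice worth when the hash functions are linear? If $n$ balls are thrown independently into $n$ bins, the fullest bin receives about $\log n/\log\log n$ of them. If each ball sees two random bins and takes the emptier one, this falls to $O(\log\log n)$ \cite{abku,vocking}. If the choices are made with hindsight, as in cuckoo hashing, it falls to a constant \cite{sek,pr}. A long line of work asks which explicit hash families keep these gains \cite{woelfel,pt,rrw,dkrt,akt,chen}.

That work leaves out one of the oldest families, the random $\F_2$-linear maps of Carter and Wegman \cite{cw}. A linear map is essentially a simple tabulation function with one-bit characters, but the theorems on simple tabulation \cite{pt,dkrt,akt} need the number of characters to be constant. For a \emph{single} choice, linear maps are now well understood. Alon, Dietzfelbinger, Miltersen, Petrank, and Tardos \cite{admpt} bounded the expected maximum load by $O(\log n\log\log n)$. Jaber, Kumar, and Zuckerman \cite{jkz} obtained the optimal $O(\log n/\log\log n)$, and Kumar \cite{kumar} showed that the load is within an additive constant of the fully random one. Other recent work treats two-sided bounds \cite{lund}, random inputs \cite{ssv}, and hashing modulo a prime \cite{bckkw}, always with one choice. For two or more $\F_2$-linear maps, we know of no earlier upper bound better than the one obtained by ignoring all maps but the first.

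Here is the model. Let $n=2^\ell$, let $S\subset\F_2^u$ be an arbitrary nonempty set of balls, and let $h=(h_1,\dots,h_d)$ be independent uniformly random linear maps $\F_2^u\to\F_2^\ell$. As in \cite{pr,dkrt,akt}, each map has its own table, so the bins are the pairs $(i,y)\in[d]\times\F_2^\ell$. A \emph{placement} puts each $x\in S$ into one of its $d$ bins $(i,h_i(x))$. We study two quantities.
\begin{itemize}
\item $\Opt(S,h)$ is the least maximum load of any placement.
\item $\Gr(S,h)$ is the largest maximum load that can arise if the balls arrive one at a time and each enters a least loaded one of its bins. The order and the tie-breaking are arbitrary, and may depend on $h$.
\end{itemize}

For fully random maps, these quantities are small because the graph of balls and bins looks locally like a tree. Linear maps violate this. If $k_1\in\ker h_1$ and $k_2\in\ker h_2$, then the balls $x$, $x+k_1$, $x+k_1+k_2$, $x+k_2$ form a four-cycle. With several vectors from each kernel, one gets a whole grid of balls competing for few bins. How much damage can such grids do, and is there any worse obstruction?

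\subsection{A Weighted Potential Inequality}

We will see that grids are the worst obstruction. The tool is a version, for weighted balls, of the logarithmic potential of \cite{kumar}. For $w:\F_2^u\to\R$ and a map $f:\F_2^u\to\F_2^\ell$, put
\[
\phi(w,f)=\log\Bigg(\frac1n\sum_{y\in\F_2^\ell}\exp\Big(\sum_{x:f(x)=y}w(x)\Big)\Bigg).
\]
We prove that, for a uniformly random linear $f$,
\begin{equation}\label{eq:intro}
\E_f[\phi(w,f)]\le\frac1n\sum_x\big(e^{w(x)}-1\big).
\end{equation}
Kumar's inequality is the case where $w$ is a multiple of an indicator function. The reason to allow general weights is that the right side of \eqref{eq:intro} is again an exponential sum. Control of the potential in one table is therefore exactly the hypothesis needed to control it in the next. We use this in three steps.
\begin{enumerate}
\item Start every ball with weight $\lambda$. In each table in turn, replace the weight of a ball by roughly the total weight in its bin.
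\item Use \eqref{eq:intro} to show that no final weight exceeds $\log n$, and that a large maximum load would force some final weight to be large.
\item Choose the best $\lambda$.
\end{enumerate}

\subsection{Results}

Let $\tau=\tau_d(n)$ be the unique real number greater than $1$ with
\begin{equation}\label{eq:tau}
\tau^d\log\tau=\log n.
\end{equation}
For fixed $d$ we have $\tau=(1+o(1))(d\log n/\log\log n)^{1/d}$. Table~\ref{tab} summarizes the case $d=2$.

\begin{table}[t]
\centering
\caption{Two choices on the worst set of balls. The last column is the excess of $\Opt$ over the average load when there are $\mu n$ balls, $\log^2 n\ll\mu\le n^{1/4}$, and it holds with probability $0.99$.}
\label{tab}
\vspace{3mm}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{llll}
\toprule
 & Greedy, $n$ balls & Optimal, $n$ balls & Excess\\
\midrule
Fully random \cite{abku,sek} & $\Theta(\log\log n)$ & $O(1)$ & $O(1)$\\
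Linear, from \cite{jkz,kumar} & $O\big(\frac{\log n}{\log\log n}\big)$ & $O\big(\frac{\log n}{\log\log n}\big)$ & $O(\sqrt{\mu\log n})$\\
Linear, \textbf{this work} & $\Theta\Big(\sqrt{\frac{\log n}{\log\log n}}\Big)$ & $(1+o(1))\sqrt{\frac{\log n}{2\log\log n}}$ & $\Theta(\sqrt{\log n})$\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{Greedy Placement}

Additional linear choices do help the greedy algorithm, though by a polynomial rather than an exponential amount.

\begin{theorem}\label{thm:greedy}
Fix $d\ge2$. For every $u$ and every $S\subset\F_2^u$ with $|S|\le n$,
\[
\E[\Gr(S,h)]\le(1+o(1))\left(\frac{d\cdot d!\,\log n}{\log\log n}\right)^{1/d}.
\]
For some such $u$ and $S$, with probability $1-o(1)$, every placement has maximum load $\Omega((\log n/\log\log n)^{1/d})$.
\end{theorem}

\subsubsection{Optimal Placement}

For the best placement we find the leading constant, and $d$ may grow with $n$. Let $M_d(n)$ be the supremum of $\E[\Opt(S,h)]$ over all $u$ and all $S\subset\F_2^u$ with $|S|\le n$.

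\begin{theorem}\label{thm:opt}
For every $\eps\in(0,1)$ there is a constant $C$ such that, for all $d,\ell\ge1$,
\[
(1-\eps)\frac{\tau_d(n)}d-C\le M_d(n)\le(1+\eps)\frac{\tau_d(n)}d+C.
\]
\end{theorem}

\begin{corollary}\label{cor:threshold}
For fixed $d$, we have $M_d(n)=\frac{1+o(1)}d(d\log n/\log\log n)^{1/d}$. Moreover, fix $\eps>0$ and put $d^*=\log\log n/\log\log\log n$. If $d\le(1-\eps)d^*$ then $M_d(n)\to\infty$, and if $d\ge(1+\eps)d^*$ then $M_d(n)=O(1)$.
\end{corollary}

In particular, cuckoo hashing with $\F_2$-linear maps can fail for any constant number of tables, bucket size, and load factor. A stash of size $o(n)$ does not repair it (Proposition~\ref{prop:stash}).

\subsubsection{Heavy Loads}

Now take $d=2$ and $|S|=\mu n$, so that the average over the $2n$ bins is $\mu/2$. For fully random choices, the excess of the maximum load over the average does not grow with $\mu$ \cite{sek,bcsv}. For optimal placement, linear maps share this feature.

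\begin{theorem}\label{thm:heavy}
Let $d=2$, $n\ge4$, $\eps\in(0,1)$, and $\mu\ge128\eps^{-1}\log^2n$. For every $S$ of size $\mu n$,
\[
\Pr\left[\Opt(S,h)\le\frac\mu2+\frac{17}\eps\sqrt{\log n}\right]\ge1-\eps.
\]
Conversely, if $\mu$ is a power of two with $\log n\le\mu\le n^{1/4}$, then some $S$ of size $\mu n$ has $\Opt(S,h)\ge\mu/2+\frac1{13}\sqrt{\log n}$ with probability $1-o(1)$.
\end{theorem}

We leave two points open. We do not determine the leading constant for $\Gr$. We also do not analyze the greedy algorithm when all $d$ maps address one shared table. For $\Opt$, sharing a table changes the load by at most a factor of $d$, so the order of growth for fixed $d$ is the same there.

\subsection{Proof Technique}

The classical layered induction \cite{abku} returns to each table about $\log\log n$ times. With linear maps we can use the randomness of each table only once. Informally, if the surviving balls number $e^{-\beta}n$, then about $e^{-t\beta}n$ of them land in bins of the next table that hold $t$ survivors. The first table gives $\beta\approx t\log t$, so nothing survives $d$ tables once $t^d\log t\approx\log n$. This explains \eqref{eq:tau}. The same $d$th root appears, for fully random choices, in allocation with a bounded number of rounds \cite{acmr} and in thinning \cite{fl}.

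To make this rigorous, we need a potential that can be passed from one table to the next. The exponential potential of \cite{ghsz,lw,jkz} can have a huge expectation. We follow Kumar's idea \cite{kumar} of taking its logarithm, which by Jensen's inequality turns a multiplicative recurrence into an additive one. Our new step is to subtract the \emph{realized} value of each table's log-potential from the weights that it passes on. The next table then starts from a deterministic bound, however unlucky the previous one was. The subtraction costs only a linear function of the log-potentials in the final load, so \eqref{eq:intro} bounds the expected cost.

The final weight of a ball is roughly $\lambda$ times the number of walks that leave it and take one step in each table. A dense set of balls supports many such walks. We count them by averaging logarithms, as in \cite{ahl}, and this gives the factor $1/d$ in Theorem~\ref{thm:opt}.

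For the lower bounds, $S$ is a random subset of a space slightly larger than a table. That space splits into grids, and some grid lies entirely in $S$. Dietzfelbinger and Schellbach \cite{ds} used dense random key sets to break cuckoo hashing with integer linear hash classes. Grids of kernel vectors also appear in lower bounds on list recovery of linear codes \cite{ls}.

\section{Preliminaries}

Logarithms are natural unless a base is shown, and $[d]=\{1,\dots,d\}$. The notation $o(1)$ refers to $n\to\infty$.

\paragraph{Density} For a set $A$ of balls, let $N(A)=\sum_{i\in[d]}|h_i(A)|$ be the number of bins available to $A$. Put
\[
\rho=\rho(S,h)=\max_{\emptyset\ne A\subset S}\frac{|A|}{N(A)}.
\]

\begin{lemma}\label{lem:hall}
We have $\Opt(S,h)=\lceil\rho\rceil$. If $A$ attains the maximum, then for every $i\in[d]$ and $y\in h_i(A)$, at least $\rho$ balls $x\in A$ satisfy $h_i(x)=y$.
\end{lemma}

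\begin{proof}
Make $t$ copies of each bin. By Hall's theorem, a placement with maximum load at most $t$ exists if and only if $|A|\le tN(A)$ for all $A\subset S$. This proves the first claim. For the second, suppose that fewer than $\rho$ balls of $A$ satisfy $h_i(x)=y$, and delete them. The remaining set $A'$ has $|A'|>\rho(N(A)-1)\ge\rho N(A')$, which contradicts the definition of $\rho$.
\end{proof}

\paragraph{Heights} In a run of the greedy algorithm, the \emph{height} of a ball is the load of its bin just after it is inserted. The maximum load is the largest height.

\begin{lemma}\label{lem:height}
If $x$ has height $H$, then for every $i\in[d]$ there are balls $x_1,\dots,x_H$, of heights $1,\dots,H$, with $h_i(x_j)=h_i(x)$ for all $j$.
\end{lemma}

\begin{proof}
When $x$ arrives, the bin $(i,h_i(x))$ holds at least $H-1$ balls. Take the first $H-1$ of them, together with $x_H=x$.
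\end{proof}

\paragraph{The Threshold} The following estimates, together with Theorem~\ref{thm:opt}, give Corollary~\ref{cor:threshold}.

\begin{proposition}\label{prop:tau}
For fixed $d$, we have $\tau=(1+o(1))(d\log n/\log\log n)^{1/d}$. For fixed $\eps>0$, we have $\tau/d\to\infty$ if $d\le(1-\eps)d^*$, and $\tau\le d$ for large $n$ if $d\ge(1+\eps)d^*$.
\end{proposition}

\begin{proof}
The function $F_d(t)=d\log t+\log\log t$ is increasing on $t>1$, and $F_d(\tau)=\log\log n$. For fixed $d$ this gives $\log\tau=(1+o(1))\frac1d\log\log n$, and the first claim follows from \eqref{eq:tau}. For fixed $C\ge1$, the quantity $F_d(Cd)$ increases with $d$, and at $d=\beta d^*$ with $\beta>0$ fixed it equals $(\beta+o(1))\log\log n$. Taking $\beta=1-\eps$ with $C$ arbitrarily large, and then $\beta=1+\eps$ with $C=1$, gives the other two claims.
\end{proof}

\section{The Weighted Potential Bound}

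We now prove \eqref{eq:intro}. Kumar reveals the kernel of a surjective map one vector at a time. We reveal the columns of the matrix instead, which avoids any surjectivity assumption.

\begin{theorem}\label{thm:potential}
For every $u\ge0$ and $w:\F_2^u\to\R$, a uniformly random linear $f:\F_2^u\to\F_2^\ell$ satisfies
\[
\E_f[\phi(w,f)]\le\frac1n\sum_x\big(e^{w(x)}-1\big).
\]
\end{theorem}

\begin{proof}
We use induction on $u$. For $u=0$ we have $\phi(w,f)=\log(1+(e^{w(0)}-1)/n)$, and the claim follows from $\log(1+z)\le z$.

For $u\ge1$, write $x=(x',b)$ with $b\in\F_2$. Then $f(x)=f'(x')+bv$, where $f'$ is a uniformly random linear map and $v\in\F_2^\ell$ is uniform and independent of $f'$. Put $w^b(x')=w(x',b)$ and $W^b(y)=\sum_{x':f'(x')=y}w^b(x')$. The total weight that $f$ sends to $y$ is $W^0(y)+W^1(y+v)$. For each $y$ the point $y+v$ is uniform, so
\[
\E_v\big[e^{\phi(w,f)}\big]=\frac1n\sum_ye^{W^0(y)}\,\E_v\big[e^{W^1(y+v)}\big]=e^{\phi(w^0,f')}\,e^{\phi(w^1,f')}.
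\]
By Jensen's inequality, $\E_v[\phi(w,f)]\le\phi(w^0,f')+\phi(w^1,f')$. Now average over $f'$ and apply the induction hypothesis to both terms.
\end{proof}

For heavy loads we will use signed weights, through the following consequence.

\begin{corollary}\label{cor:dev}
Let $g:\F_2^u\to\R$, $\eta\in(0,1)$, and $M,V>0$ satisfy $|g|\le M$, $\frac1n\sum_xg(x)^2\le V$, and $\eta M^2\log n\le V$. With probability at least $1-\eta$, a uniformly random linear $f$ satisfies
\[
\max_y\sum_{x:f(x)=y}g(x)\le\frac1n\sum_xg(x)+2\sqrt{\frac{V\log n}\eta}.
\]
\end{corollary}

\begin{proof}
Put $\lambda=\sqrt{\eta\log n/V}$, so that $|\lambda g|\le1$. Let $X=\phi(\lambda g,f)-\frac\lambda n\sum_xg(x)$. Jensen's inequality gives $X\ge0$. Theorem~\ref{thm:potential} and the bound $e^z\le1+z+z^2$ for $|z|\le1$ give $\E[X]\le\lambda^2V=\eta\log n$. By Markov's inequality, $X\le\log n$ with probability at least $1-\eta$. Finally, keeping a single term in the definition of $\phi$ shows that $\lambda\sum_{x:f(x)=y}g(x)\le\phi(\lambda g,f)+\log n$ for every $y$.
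\end{proof}

\section{Following the Weights}

Throughout this section, $|S|\le n$.

\subsection{Passing Weights Between Tables}

Fix $\lambda\ge2$ and put $\theta=1-1/\lambda$. We define sets $S=S_0\supseteq S_1\supseteq\dots\supseteq S_d$ and weights $w_0,\dots,w_d$. Each $w_i$ vanishes outside $S_i$ and is at least $\lambda$ on $S_i$. Start with $w_0=\lambda$ on $S$. For $i\in[d]$, let
\begin{align*}
W_i(y)&=\sum_{x:h_i(x)=y}w_{i-1}(x),\qquad \phi_i=\phi(w_{i-1},h_i),\\
S_i&=\{x\in S_{i-1}:\theta W_i(h_i(x))-\phi_i\ge\lambda\},\\
w_i(x)&=\theta W_i(h_i(x))-\phi_i\quad\text{for }x\in S_i.
\end{align*}
Note that $\phi_i\ge0$, and that $w_i$ depends only on $h_1,\dots,h_i$.

\begin{lemma}\label{lem:weights}
We always have $w_d\le\log n$. Moreover, $\E[\phi_1]\le e^\lambda$, and $\E[\phi_i]\le1$ for $2\le i\le d$.
\end{lemma}

\begin{proof}
Let $i\in[d]$. Every ball of $S_{i-1}$ has weight at least $\lambda$, so at most $W_i(y)/\lambda\le e^{W_i(y)/\lambda}$ of them satisfy $h_i(x)=y$. Therefore
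\begin{equation}\label{eq:normal}
\sum_{x\in S_i}e^{w_i(x)}\le\sum_ye^{W_i(y)/\lambda}\,e^{\theta W_i(y)-\phi_i}=e^{-\phi_i}\sum_ye^{W_i(y)}=n.
\end{equation}
For $i=d$ this gives $w_d\le\log n$. Theorem~\ref{thm:potential} gives $\E[\phi_1]\le\frac{|S|}n(e^\lambda-1)\le e^\lambda$. For $i\ge2$, condition on $h_1,\dots,h_{i-1}$. This fixes $w_{i-1}$ and leaves $h_i$ uniform, so Theorem~\ref{thm:potential} and \eqref{eq:normal} bound the conditional expectation of $\phi_i$ by $1$.
\end{proof}

\subsection{Extracting Loads from the Weights}

The next two lemmas hold for every choice of $h$. Each bounds a maximum load by a linear function of $\phi_1,\dots,\phi_d$.

\begin{lemma}\label{lem:greedy}
For every $\lambda\ge2$,
\[
\Gr(S,h)\le\frac1\theta\left(\frac{d!\,\log n}\lambda\right)^{1/d}+3d+\frac1{\lambda-1}\sum_{i=1}^d\phi_i.
\]
\end{lemma}

\begin{proof}
Fix a run of the greedy algorithm. Put $a_i=\lceil(\phi_i+\lambda)/(\lambda-1)\rceil$ and $H_i=a_1+\dots+a_i$, with $H_0=0$. We claim that for $0\le i\le d$ and $j\ge1$, every ball $x$ of height $H_i+j$ satisfies
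\begin{equation}\label{eq:binom}
x\in S_i\qquad\text{and}\qquad w_i(x)\ge\lambda\theta^i\binom{j+i-1}i.
\end{equation}
This is clear for $i=0$. Let $i\ge1$, and let $x$ have height $H_i+j=H_{i-1}+j+a_i$. By Lemma~\ref{lem:height}, balls of each of the heights $H_{i-1}+1,\dots,H_{i-1}+j+a_i$ share the value $h_i(x)$. By induction, these balls and $x$ lie in $S_{i-1}$. We bound the weights of the first $j$ of them by \eqref{eq:binom}, and the weights of the other $a_i$ by $\lambda$. This gives
\[
W_i(h_i(x))\ge\lambda\theta^{i-1}\sum_{r=1}^j\binom{r+i-2}{i-1}+\lambda a_i=\lambda\theta^{i-1}\binom{j+i-1}i+\lambda a_i.
\]
Since $\theta\lambda a_i=(\lambda-1)a_i\ge\phi_i+\lambda$, we obtain
\[
\theta W_i(h_i(x))-\phi_i\ge\lambda\theta^i\binom{j+i-1}i+\lambda,
\]
which proves \eqref{eq:binom}.

If the maximum load is $H_d+j$ with $j\ge1$, then \eqref{eq:binom} and Lemma~\ref{lem:weights} give $\lambda\theta^dj^d/d!\le\log n$. Together with $a_i\le\phi_i/(\lambda-1)+3$, this proves the lemma.
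\end{proof}

\begin{lemma}\label{lem:opt}
For every $\lambda\ge4$, with $\kappa=1-2/\lambda$,
\[
\Opt(S,h)\le\frac1{\kappa d}\left(\frac{\log n}\lambda\right)^{1/d}+5+2\sum_{i=1}^d2^{1-i}\phi_i.
\]
\end{lemma}

\begin{proof}
Recall that $\Opt(S,h)\le\rho+1$, and note that $\kappa\ge1/2$. For $z\ge0$ we have $z^{1/i}\le2+2^{1-i}z$, as one sees by treating the cases $z^{1/i}\le2$ and $z^{1/i}>2$ separately. Hence the lemma holds if $\kappa\rho<1$, or if $\kappa\rho<\phi_i^{1/i}$ for some $i$. So assume that
\[
\kappa\rho\ge1\qquad\text{and}\qquad(\kappa\rho)^i\ge\phi_i\quad\text{for all }i\in[d].
\]
Let $A\subset S$ attain $\rho$.

We first show that no ball of $A$ is discarded. Specifically, we show by induction that $A\subset S_i$ and that $w_i\ge\lambda(\kappa\rho)^i$ on $A$. This holds for $i=0$. If it holds for $i-1$, then Lemma~\ref{lem:hall} gives, for each $x\in A$,
\[
W_i(h_i(x))\ge\rho\cdot\lambda(\kappa\rho)^{i-1}\ge\lambda\phi_i.
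\]
Consequently
\begin{equation}\label{eq:keep}
\theta W_i(h_i(x))-\phi_i\ge\kappa W_i(h_i(x))\ge\lambda(\kappa\rho)^i\ge\lambda,
\end{equation}
which completes the induction.

Next let $m_i$ be the average of $\log w_i$ over $A$. Partition $A$ into the classes $B$ on which $h_i$ is constant. For $x\in B$, \eqref{eq:keep} and the AM--GM inequality give
\[
\log w_i(x)\ge\log\kappa+\log\sum_{x'\in B}w_{i-1}(x')\ge\log\kappa+\log|B|+\frac1{|B|}\sum_{x'\in B}\log w_{i-1}(x').
\]
Average this over $x\in A$. There are $|h_i(A)|$ classes and $t\log t$ is convex, so
\[
m_i\ge\log\kappa+\frac1{|A|}\sum_B|B|\log|B|+m_{i-1}\ge\log\kappa+\log\frac{|A|}{|h_i(A)|}+m_{i-1}.
\]
We have $m_0=\log\lambda$, and $m_d\le\log\log n$ by Lemma~\ref{lem:weights}. Summing over $i$ and using $\prod_i|h_i(A)|\le(N(A)/d)^d$ yields
\[
\log n\ge\lambda\kappa^d\prod_{i=1}^d\frac{|A|}{|h_i(A)|}\ge\lambda(\kappa d\rho)^d.
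\]
Thus $\rho\le\frac1{\kappa d}(\log n/\lambda)^{1/d}$, and the lemma follows.
\end{proof}

\subsection{Choosing $\lambda$}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:greedy}]
Take $\lambda=\log\tau$, which is at least $2$ for large $n$. By \eqref{eq:tau}, $(\log n/\lambda)^{1/d}=\tau$. Lemmas~\ref{lem:weights} and~\ref{lem:greedy} give
\[
\E[\Gr(S,h)]\le\frac{(d!)^{1/d}\,\tau}{1-1/\log\tau}+3d+\frac{\tau+d}{\log\tau-1}=(1+o(1))(d!)^{1/d}\,\tau.
\]
Now apply Proposition~\ref{prop:tau}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:opt}]
Put $\sigma=\tau/d$. By \eqref{eq:tau} and Lemmas~\ref{lem:weights} and~\ref{lem:opt}, every $\lambda\ge4$ satisfies
\begin{equation}\label{eq:optexp}
\E[\Opt(S,h)]\le\frac\sigma{1-2/\lambda}\left(\frac{\log\tau}\lambda\right)^{1/d}+2e^\lambda+7.
\end{equation}
Let $\sigma_0=\sigma_0(\eps)$ be a large constant. If $\sigma\ge\sigma_0$, take $\lambda=\log\sigma-\log\log\sigma$. Then $e^\lambda=\sigma/\log\sigma$, and
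\[
\left(\frac{\log\tau}\lambda\right)^{1/d}=\left(\frac{\log\sigma}\lambda\right)^{1/d}\left(1+\frac{\log d}{\log\sigma}\right)^{1/d}\le\frac{\log\sigma}\lambda\,e^{1/\log\sigma}.
\]
The last expression tends to $1$ as $\sigma\to\infty$, uniformly in $d$. So \eqref{eq:optexp} is at most $(1+\eps)\sigma$ when $\sigma_0$ is large enough.

If $\sigma<\sigma_0$, take $\lambda=4$. Since $\log\tau\le\tau\le\sigma_0d$, the first term of \eqref{eq:optexp} is at most $2\sigma_0(\sigma_0d)^{1/d}\le4\sigma_0^2$. The whole bound is then a constant depending only on $\eps$.
\end{proof}

\begin{remark}
For fixed $d$, the sums of potentials in Lemmas~\ref{lem:greedy} and~\ref{lem:opt} are nonnegative and contribute $o(\tau)$ in expectation. By Markov's inequality, both upper bounds therefore also hold with probability $1-o(1)$.
\end{remark}

\begin{remark}
The upper bounds do not need $dn$ bins. Suppose that $d\le\ell$ and that table $i$ has $n/2^{i-1}$ bins, with $\phi_i$ normalized by that number. The right side of \eqref{eq:normal} becomes $n/2^{i-1}$, so $\E[\phi_i]\le2$ for $i\ge2$, and nothing else changes. Thus fewer than $2n$ bins in total suffice for the same asymptotic bounds.
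\end{remark}

\subsection{Signed Weights and Heavy Loads}

When the tables are heavily loaded, we construct a good placement directly.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:heavy}]
Put $\eta=\eps/8$, so that $\mu\ge16\eta^{-1}\log^2n$. For $i\in\{1,2\}$, let $\Delta_i(y)=|S\cap h_i^{-1}(y)|-\mu$. Call $h_i$ \emph{good} if
\[
\max_y|\Delta_i(y)|\le\frac\mu{2\sqrt{\log n}}\qquad\text{and}\qquad\sum_y\Delta_i(y)^2\le\frac{\mu n}\eta.
\]
Apply Corollary~\ref{cor:dev} to the indicator of $S$ and to its negative, with $M=1$ and $V=\mu$. Since $2\sqrt{\mu\log n/\eta}\le\mu/(2\sqrt{\log n})$, the first condition fails with probability at most $2\eta$. Two distinct balls collide with probability $1/n$, so $\E[\sum_y\Delta_i(y)^2]\le\mu n$, and the second condition fails with probability at most $\eta$.

Fix a good $h_2$. Put $g(x)=\Delta_2(h_2(x))/\mu$ for $x\in S$, and $g=0$ elsewhere. Then $|g|\le1/(2\sqrt{\log n})\le1/2$. Using $\sum_y\Delta_2(y)=0$, we find
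\[
\frac1n\sum_xg(x)=\frac1{\mu n}\sum_y\Delta_2(y)^2\le\frac1\eta,\qquad
\frac1n\sum_xg(x)^2=\frac1{\mu^2n}\sum_y(\mu+\Delta_2(y))\Delta_2(y)^2\le\frac2\eta.
\]
By Corollary~\ref{cor:dev} with $V=2/\eta$, with probability at least $1-\eta$ over $h_1$ we have
\begin{equation}\label{eq:cross}
\max_y\sum_{x\in S:\,h_1(x)=y}\frac{\Delta_2(h_2(x))}\mu\le\frac1\eta+\frac{2\sqrt{2\log n}}\eta\le\frac{4\sqrt{\log n}}\eta.
\end{equation}
The same holds with the tables exchanged. So with probability at least $1-8\eta=1-\eps$, both maps are good and both versions of \eqref{eq:cross} hold. Assume that this happens.

Split each ball $x$ between its two bins, sending the fraction
\[
\frac12+\frac{\Delta_2(h_2(x))-\Delta_1(h_1(x))}{2\mu}\in[0,1]
\]
to the first table and the rest to the second. By \eqref{eq:cross}, the bin $(1,y)$ receives at most
\[
(\mu+\Delta_1(y))\,\frac{\mu-\Delta_1(y)}{2\mu}+\frac{2\sqrt{\log n}}\eta\le\frac\mu2+\frac{16}\eps\sqrt{\log n}.
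\]
By symmetry, the same bound holds in the second table. Every $A\subset S$ has been placed fractionally within its $N(A)$ bins, so this bound also applies to $\rho$. Lemma~\ref{lem:hall} completes the proof.
\end{proof}

\section{Tightness}

All our lower bounds come from one construction. Call a set $A\subset\F_2^u$ a \emph{$b$-grid} for $h$ if $|A|=b^d$ and $N(A)\le db^{d-1}$.

\begin{lemma}\label{lem:grid}
Let $a=2^j$ with $j\ge1$, let $1\le b\le a$, and let $u=\ell+j$. With probability at least $1-2a^{d-1}/n$ over $h$, the space $\F_2^u$ contains $n/a^{d-1}$ pairwise disjoint $b$-grids.
\end{lemma}

\begin{proof}
Each $\ker h_i$ has dimension at least $j$. Choose a uniformly random linearly independent $j$-tuple in it, and let $K_i$ be its span. The law of $h_i$ is invariant under invertible linear changes of variable. So the $d$ tuples are independent, and each is uniform among the linearly independent $j$-tuples in $\F_2^u$.

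Reveal these $dj$ vectors one at a time. Given its predecessors, each is uniform on a set of at least $2^{u-1}$ vectors. The $r$th therefore lies in the span of its predecessors with probability at most $2^{r-1}/2^{u-1}$. Summing over $r$, the sum $K=K_1+\dots+K_d$ is direct except with probability at most $2^{dj}/2^{u-1}=2a^{d-1}/n$.

Suppose that it is direct, and choose $B_i\subset K_i$ with $|B_i|=b$. For any $x$, the set $A=x+B_1+\dots+B_d$ has $b^d$ elements. The map $h_i$ ignores the summand from $B_i$, so $|h_i(A)|\le b^{d-1}$. Take one such set in each of the $2^u/a^d=n/a^{d-1}$ cosets of $K$.
\end{proof}

In each proof below, $S$ contains every point of $\F_2^u$ independently with some probability $p$, independently of $h$. Once $h$ is fixed, the disjoint grids of Lemma~\ref{lem:grid} meet $S$ independently. To pass to a fixed set we use averaging: if a property of $(S,h)$ fails with probability at most $\delta$, and $\Pr[|S|\le m]\ge1/2$, then for some fixed $S$ with $|S|\le m$ it fails with probability at most $2\delta$.

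\subsection{At Most $n$ Balls}

\begin{theorem}\label{thm:tight}
For all $\eps\in(0,1)$ and $\alpha\in(0,1]$ there is $\tau_0$ with the following property. If $\tau=\tau_d(n)\ge\tau_0$, then there are $u\le\ell+\log_2(2\tau)$ and $S\subset\F_2^u$ with $|S|\le\alpha n$ such that
\[
\Pr\left[\Opt(S,h)\ge(1-\eps)\frac\tau d\right]\ge1-\frac1{\sqrt n}.
\]
\end{theorem}

\begin{proof}
Let $b=\lceil(1-\eps)\tau\rceil$, let $a=2^j$ satisfy $b\le a<2b$, and put $u=\ell+j$ and $p=\alpha/(2a)$. Then $\E|S|=\alpha n/2$, so $|S|\le\alpha n$ with probability at least $1/2$. If $\tau_0$ is large, then $2\le b\le(1-\eps/2)\tau$ and
\[
\log(1/p)\le\log(4\tau/\alpha)\le(1+\eps/4)\log\tau.
\]
By \eqref{eq:tau}, it follows that $b^d\log(1/p)\le(1-\eps/4)\log n$. Also $2^d\le\tau^d\le\log n$, so $a^d\le\log^2n$.

A given $b$-grid lies in $S$ with probability $p^{b^d}\ge n^{-1+\eps/4}$. By Lemma~\ref{lem:grid}, the probability that $S$ contains no $b$-grid is at most
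\[
\frac{2\log^2n}n+\exp\left(-\frac{n^{\eps/4}}{\log^2n}\right).
\]
Since $n\ge e^\tau$, this is at most $1/(2\sqrt n)$ for large $\tau_0$. If $S$ contains a $b$-grid, then $\Opt(S,h)\ge b^d/(db^{d-1})=b/d$. Averaging gives the required set.
\end{proof}

With Proposition~\ref{prop:tau}, this proves the lower bound in Theorem~\ref{thm:greedy}. It also proves the lower bound in Theorem~\ref{thm:opt}. If $\tau$ is large in terms of $\eps$, apply Theorem~\ref{thm:tight} with $\eps/2$. Otherwise $\tau/d$ is bounded, and the constant $C$ absorbs it.

Grids of constant size give the claim about cuckoo hashing with a stash.

\begin{proposition}\label{prop:stash}
Fix $d,c\ge1$ and $\alpha\in(0,1]$. There is $\gamma>0$ such that, for some set $S$ of at most $\alpha n$ balls, the following holds with probability $1-o(1)$. Any way of placing balls of $S$ with at most $c$ in each bin leaves at least $\gamma n$ balls out.
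\end{proposition}

\begin{proof}
Take $b=cd+1$, and define $a$, $u$, and $p$ from $b$ as in the previous proof. Now $a$ and $p$ are constants. By Lemma~\ref{lem:grid} and Chebyshev's inequality, with probability $1-o(1)$ the random set $S$ contains at least $\gamma n$ disjoint $b$-grids, where $\gamma=p^{b^d}/(2a^{d-1})$. Since $b^d>c\cdot db^{d-1}$, at least one ball of each such grid is left out. Averaging gives a fixed $S$.
\end{proof}

\subsection{Heavy Loads}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:heavy}]
Take $a=b=2\mu$, $u=\ell+\log_2a$, and $p=1/2$. Then $|\F_2^u|=2\mu n$, so by symmetry $|S|\le\mu n$ with probability at least $1/2$. By Lemma~\ref{lem:grid}, with probability $1-o(1)$ there are $n/a$ disjoint grids, each with $a^2$ points and at most $2a$ available bins.

We use the standard bound \cite[Theorem 11.1.4]{ct} that a binomial variable with parameters $(k,1/2)$ takes the integer value $qk$ with probability at least $e^{-kD(q\|1/2)}/(k+1)$. Here $D$ is the Kullback--Leibler divergence, and $D(q\|1/2)\le4(q-1/2)^2$. Put $t=\lfloor a\sqrt{\log n}/6\rfloor$, which is at most $a^2/2$. A given grid contains exactly $a^2/2+t$ points of $S$ with probability at least
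\[
\frac{e^{-4t^2/a^2}}{a^2+1}\ge\frac{n^{-1/9}}{a^2+1}.
\]
Since $a\le2n^{1/4}$, the expected number of such grids is at least $n^{1/4-1/9}/10$. The grids meet $S$ independently, so one of them has this property with probability $1-o(1)$. In that case, for large $n$,
\[
\Opt(S,h)\ge\frac{a^2/2+t}{2a}\ge\frac\mu2+\frac{\sqrt{\log n}}{13}.
\]
Averaging gives a fixed $S$ with at most $\mu n$ balls. Adding balls cannot decrease $\Opt$, so we may enlarge it to have exactly $\mu n$.
\end{proof}

\end{document}
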